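\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\bF}{\overline F}

\begin{document}

\title{A ground-state link between Fisher information and the Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Constrained extremization of Fisher's information yields a Schroedinger wave equation (SWE). Frieden, Plastino, Plastino and Soffer argued that its solutions reproduce those of Boltzmann's equation near equilibrium, at any fixed time for which the moments are supplied. We turn this link into a closed dynamics and prove that it converges. For a spatially homogeneous hard-sphere gas, arbitrarily far from equilibrium, the moments of degree at most $N$ and one bound on a higher moment determine the ground state of a polynomial potential. The resulting moment equations have global solutions, which are positive, conservative, and relax to the Maxwellian with non-increasing Fisher information. Their distance from the exact solution is $O(N^{-1/2})$, uniformly for all times, and no method based on the same moments has a better worst-case order. Excited states, in contrast, never coincide with a Boltzmann solution at a positive time. In one velocity dimension the ground-state transport equations are strictly hyperbolic at every even order.
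\end{abstract}

\maketitle

\section{Introduction}

The sharpness of a velocity distribution $g=\psi^2$ is quantified by Fisher's information measure (FIM)
\begin{equation}
I(g)=\int\frac{|\nabla g|^2}{g}\,dv=4\int|\nabla\psi|^2\,dv. \tag{1}
\end{equation}
The last expression is a kinetic energy. Extremizing $I$ at given mean values therefore produces an SWE, whose potential is built from the Lagrange multipliers. Equilibrium thermodynamics can be formulated in this way \cite{FPPS99}.

Frieden, Plastino, Plastino and Soffer \cite{FPPS02} proposed that the excited solutions of this SWE describe non-equilibrium states (see \cite{Flego} for later work). They compared these solutions with the near-equilibrium Hermite expansion of Boltzmann's equation. The comparison is formal and comes with no error estimate. It also requires the moments to be measured afresh at every time.

Here we show that the Fisher principle can \emph{predict} the evolution from the initial moments, at any distance from equilibrium. The states that do so are ground states of a time-dependent anharmonic potential. For a homogeneous gas of hard spheres we prove global existence, an $H$ theorem, and convergence to Boltzmann's solution, uniformly in time and at the optimal rate.

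The construction is a moment closure, and should be compared with the existing ones. Grad's closure \cite{Grad} does not preserve positivity; its convergence was analyzed for linear kinetic equations in \cite{SGT}. The maximum-entropy closure \cite{Levermore} is positive, but is undefined at certain moments arbitrarily near equilibrium \cite{Junk}. Recent $\varphi$-divergence closures remove that defect and are well posed locally in time, with a modified collision operator \cite{AGKR}. Long-time convergence is known for Fourier schemes \cite{FM,AGT}, which truncate velocity space and do not preserve positivity. We know of no published nonlinear moment closure that has been proved to converge to large hard-sphere solutions with a rate, uniformly in time.

Two lines of work supply ingredients. Convex duality for FIM under linear constraints was studied by Borwein, Lewis and Noll \cite{BLN}. The decrease of FIM along kinetic flows goes back to McKean, Toscani and Villani \cite{MTV}. It was extended beyond Maxwell molecules by Guillen and Silvestre \cite{GS}, and to hard spheres by Imbert, Silvestre and Villani \cite{ISV}.

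\section{Fisher's information measure with moment constraints. A variational treatment}

Let $v\in\R^3$ and $\langle v\rangle=(1+|v|^2)^{1/2}$, and write
\[
\|g\|_k=\int\langle v\rangle^k|g|\,dv,\qquad \mu_k(g)=\int|v|^{2k}g\,dv .
\]
The space with norm $\|\cdot\|_k$ is $L^1_k$. For $g\ge0$ we set $I(g)=\infty$ unless $\sqrt g\in H^1$. The functional $I$ is convex and homogeneous of degree one.

Call $g$ \emph{normalized} if it has unit mass, zero mean and $\mu_1=3$. The normalized Maxwellian is $\M=(2\pi)^{-3/2}e^{-|v|^2/2}$. For normalized $g$, the logarithmic Sobolev and Pinsker inequalities give
\begin{equation}
I(g)-3=\int g\,|\nabla\ln g+v|^2dv\ \ge\ \|g-\M\|_0^2 . \tag{2}
\end{equation}

Fix an even $N\ge2$, and let $m(g)$ be the vector of moments $\int v^\beta g\,dv$, $|\beta|\le N$. Prescribing $m(g)$ alone does not always produce a minimizer of $I$. Take $N=4$ and $c>0$. For small $\epsilon$, mix two centered Maxwellians with weights $1-\epsilon$ and $\epsilon$ and temperatures
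\[
1-\sqrt{c\epsilon/(1-\epsilon)},\qquad 1+\sqrt{c(1-\epsilon)/\epsilon}.
\]
These mixtures are normalized and have the same moments up to degree four, with $\mu_2=15(1+c)$. By convexity their information tends to $3$ as $\epsilon\to0$. By (2) that value is attained only by $\M$, which has $\mu_2=15$. This is the FIM counterpart of Junk's obstruction \cite{Junk}.

We remove it with one piece of one-sided prior knowledge. (Inequality constraints were used for the entropy problem in \cite{Schneider}.) Fix $A\ge100$ and put
\begin{equation}
B_k=3\,k!\,A^{k-1}\quad(k\ge1),\qquad \ell=N/2+1. \tag{3}
\end{equation}
The variational problem is to minimize $I(g)$ over $g\ge0$ subject to
\begin{equation}
m(g)=m,\qquad \mu_\ell(g)\le B_\ell . \tag{4}
\end{equation}
Let $J(m)$ be the infimum, and let $\Omega$ be the set of vectors $m$ with positive mass and $J(m)<\infty$.

\medskip\noindent\textbf{Lemma 1.} \emph{The set $\Omega$ is open and $J$ is locally Lipschitz on it. Each $m\in\Omega$ has a unique minimizer $p_m=\psi^2$, and $m\mapsto p_m$ is continuous into $L^1_{N+1}$. The amplitude $\psi$ is smooth and positive, and is the ground state of the SWE}
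\begin{equation}
-4\nabla^2\psi+V\psi=0,\qquad V=\sum_{|\beta|\le N}\lambda_\beta v^\beta+a|v|^{N+2}. \tag{5}
\end{equation}
\emph{Here $a\ge0$, and $a=0$ whenever $\mu_\ell(p_m)<B_\ell$.}

\medskip\noindent\emph{Proof.} We begin with a compactness property. Suppose $I(g_j)$ and $\|g_j\|_{N+2}$ are bounded. By Rellich's theorem and the bound on the tails, a subsequence satisfies $\sqrt{g_j}\rightharpoonup\sqrt g$ in $H^1$ and $g_j\to g$ in $L^1_{N+1}$. Both $I$ and $\mu_\ell$ are lower semicontinuous along it. In particular, minimizers exist.

Consider the convex cone of pairs $(m(g),b)$ with $g\ge0$, $I(g)<\infty$ and $\mu_\ell(g)\le b<\infty$. Every pair coming from a $g\ne0$ is an interior point. Otherwise some nonzero linear functional $(\lambda,a)$ would be nonnegative on the cone and vanish at that pair. Letting $b$ grow gives $a\ge0$. Testing with narrow bumps shows that the polynomial $W=\sum\lambda_\beta v^\beta+a|v|^{N+2}$ is nonnegative. Then $0=\lambda\cdot m(g)+ab\ge\int Wg$, which is impossible because $W$ vanishes only on a null set. Thus $\Omega$ is open.

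The minimal information $J(m,b)$, with $b$ in place of $B_\ell$, is finite and convex on the cone. At $(m,B_\ell)$ it is therefore locally Lipschitz and has a subgradient $-(\lambda,a)$. Moreover $a\ge0$, since $J(m,b)$ is non-increasing in $b$. With $V$ as in (5), every $g\ge0$ in $L^1_{N+2}$ satisfies
\begin{equation}
I(g)+\int Vg\ \ge\ J(m)+\lambda\cdot m+aB_\ell . \tag{6}
\end{equation}
Taking for $g$ a minimizer $p$ shows that $a[B_\ell-\mu_\ell(p)]=0$ and that equality holds in (6). Taking $g=sp$ for all $s>0$ then shows that the right side is zero.

So the form $\int(4|\nabla\phi|^2+V\phi^2)$ is nonnegative and vanishes at $\psi=\sqrt p$. Its Euler equation is (5). Elliptic regularity and Harnack's inequality make $\psi$ smooth and positive.

If $p$ and $\tilde p$ are two minimizers, the identity
\[
I(p)+I(\tilde p)-I(p+\tilde p)=\int\frac{p\tilde p}{p+\tilde p}\,\Big|\nabla\ln\frac p{\tilde p}\Big|^2dv
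\]
forces $p=\tilde p$, since its left side is at most zero. Finally, let $m_j\to m$ in $\Omega$. By compactness and the continuity of $J$, every subsequence of $p_{m_j}$ has a limit point that is a minimizer for $m$. Hence $p_{m_j}\to p_m$. $\square$

\medskip
When the bound in (4) is inactive, Eq. (5) is the three-dimensional form of the SWE of \cite{FPPS02}, with monomials as observables.

\section{Boltzmann's approach to the hard-sphere gas}

A collision turns the velocities $v,w$ into
\begin{equation}
v'=\frac{v+w}2+\frac{|v-w|}2\sigma,\qquad w'=\frac{v+w}2-\frac{|v-w|}2\sigma,\qquad \sigma\in S^2. \tag{7}
\end{equation}
A bar denotes the uniform average over $\sigma$. Put $\Delta\phi=\overline{\phi(v')+\phi(w')}-\phi(v)-\phi(w)$. The homogeneous Boltzmann equation is $\partial_tf=Q(f,f)$, where the symmetric bilinear operator $Q$ is defined by
\begin{equation}
\int\phi\,Q(g,h)\,dv=\frac12\iint|v-w|\,g(v)h(w)\,\Delta\phi\;dv\,dw . \tag{8}
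\end{equation}
It conserves mass, momentum and energy. It commutes with translations, so that $\nabla Q(g,g)=2Q(g,\nabla g)$. Since $|v-w|$, $\langle v'\rangle$ and $\langle w'\rangle$ are all at most $\langle v\rangle+\langle w\rangle$,
\begin{equation}
\|Q(g,h)\|_k\le2^{k+1}\big(\|g\|_{k+1}\|h\|_0+\|g\|_0\|h\|_{k+1}\big). \tag{9}
\end{equation}

We use the following published results, for normalized initial data $f_0$ with all moments finite.

\begin{itemize}
\item There is a unique conservative solution $f\ge0$. Its moments remain bounded, so that it is $C^1$ in time with values in every $L^1_k$ \cite{MW}.

\item There are absolute constants $C_0,\kappa>0$ such that \cite{Mouhot}
\begin{equation}
\|f(t)-\M\|_2\le C_0e^{-\kappa t}. \tag{10}
\end{equation}

\item The linearized operator $\mathcal L=2Q(\M,\cdot)$, defined on $L^1_5$, generates a strongly continuous semigroup on $L^1_4$. If $g$ has zero mass, momentum and energy, then, after adjusting $C_0$ and $\kappa$,
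\begin{equation}
\|e^{t\mathcal L}g\|_4\le C_0e^{-\kappa t}\|g\|_4. \tag{11}
\end{equation}
This is the homogeneous case of Theorem 4.2 of \cite{GMM}, which covers $L^1_k$ for $k>2$.

\item If $f_0$ has finite entropy, then for each $t>0$ the solution is bounded below by a positive Gaussian \cite{PW}.
\end{itemize}

We also need three estimates. They are versions of known arguments, and we prove them in the forms required here.

\subsection{Moments}

Let $E=|v|^2+|w|^2$. From (7), $|v'|^2=\frac E2(1+bs)$, where $0\le b\le1$ and $s$ is uniform on $[-1,1]$. By convexity the average of $|v'|^{2k}$ is largest when $b=1$, and the same holds for $w'$. Hence
\begin{equation}
\overline{|v'|^{2k}+|w'|^{2k}}\le\frac{2E^k}{k+1}. \tag{12}
\end{equation}
For integers $k\ge2$ it follows that
\begin{equation}
\Delta|v|^{2k}\le P_k:=\frac2{k+1}\sum_{j=1}^{k-1}\binom kj|v|^{2j}|w|^{2k-2j}-\frac13\big(|v|^{2k}+|w|^{2k}\big). \tag{13}
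\end{equation}
The next statement is a finite version of Bobylev's propagation of Gaussian moments \cite{Bobylev}.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $k\ge2$. Let $g$ be normalized, with $\mu_j\le B_j$ for $1\le j<k$ and $\mu_k=B_k$. Then, the value $-\infty$ being allowed,}
\begin{equation}
\frac12\iint|v-w|\,g(v)g(w)\,P_k\;dv\,dw<0. \tag{14}
\end{equation}

\noindent\emph{Proof.} Use $|v-w|\le|v|+|w|$ in the positive terms, and Jensen's inequality $\int|v-w|g(w)\,dw\ge|v|$ in the negative ones. The left side of (14) is then at most
\[
\frac2{k+1}\sum_{j=1}^{k-1}\binom kj\mu_{j+1/2}\,\mu_{k-j}-\frac13\mu_{k+1/2}.
\]
We have $\mu_{j+1/2}\le(B_jB_{j+1})^{1/2}\le B_j\sqrt{kA}$ and $\binom kjB_jB_{k-j}=3B_k/A$. The first term is thus at most $6B_k\sqrt{k/A}\le0.6\,B_k\sqrt k$. On the other hand,
\[
\tfrac13\mu_{k+1/2}\ge\tfrac13B_k^{1+1/(2k)}\ge\tfrac13B_k\sqrt{k/e}\,A^{1/4}>0.63\,B_k\sqrt k.\qquad\square
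\]

Whenever $\mu_k$ evolves by (8), its derivative is therefore negative at the level $B_k$, provided the lower bounds $\mu_j\le B_j$ hold. By induction on $k$, the inequalities $\mu_k\le B_k$ are preserved in time.

\subsection{Stability}

The following is the usual weighted $L^1$ estimate (compare \cite{MW,GMM}).

\medskip\noindent\textbf{Lemma 3.} \emph{If $h,q\in L^1_5$, $h\ge0$ and $\int h=2$, then}
\begin{equation}
\int\langle v\rangle^4\,{\rm sgn}(q)\,Q(h,q)\,dv\le\frac72\|h\|_5\|q\|_4-\frac13\|q\|_5. \tag{15}
\end{equation}

\noindent\emph{Proof.} Put $X=\langle v\rangle$ and $Y=\langle w\rangle$. By (12), $\overline{\langle v'\rangle^4+\langle w'\rangle^4}\le\frac23(X^2+Y^2)^2$. In (8), keep the sign of the term containing $\phi(w)$ and bound the others in absolute value. The left side of (15) is at most
\[
\frac12\iint h(v)|q(w)|\,|v-w|\Big(\frac53X^4+\frac43X^2Y^2-\frac13Y^4\Big)dv\,dw .
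\]
Since $Y-X\le|v-w|\le2XY$, the product of the last two factors is at most $7X^5Y^4-Y^5/3$. $\square$

\subsection{Loss of information in a collision step}

Let $p$ be a smooth positive probability density with $I(p)<\infty$. Put $F=p(v)p(w)$ and $\bF=\overline{F(v',w')}$, and define
\begin{equation}
G_\tau=\bF+e^{-\tau|v-w|}(F-\bF),\qquad g_\tau(v)=\int G_\tau\,dw . \tag{16}
\end{equation}
Then $g_\tau$ is a probability density, and
\begin{equation}
\int\phi\,(g_\tau-p)\,dv=\frac12\iint\big(1-e^{-\tau|v-w|}\big)F\,\Delta\phi\;dv\,dw . \tag{17}
\end{equation}
Introduce the coordinates $z=(v+w)/\sqrt2$ and $r\sigma=(v-w)/\sqrt2$. The computation below is the pair-space argument of \cite{GS,ISV}, arranged so that no decay of derivatives is needed.

\medskip\noindent\textbf{Lemma 4.} \emph{We have $I(g_\tau)\le I(p)$, and}
\begin{equation}
\liminf_{\tau\downarrow0}\frac{I(p)-I(g_\tau)}\tau\ \ge\ D(p):=2\iint\frac{|\nabla_\sigma\sqrt F|^2}{|v-w|}\,dv\,dw. \tag{18}
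\end{equation}

\noindent\emph{Proof.} Fix $z$ and $r>0$. Write $G=G_\tau$, $\alpha=|v-w|=\sqrt2\,r$ and $y=\ln(G/\bF)$. We have $\partial_\tau G=\alpha(\bF-G)$ and $\overline G=\bF$. With $\nabla$ the gradient in $\R^6$,
\[
\partial_\tau\frac{|\nabla G|^2}G=\alpha\Big[2\nabla\ln G\cdot\nabla\bF-(G+\bF)|\nabla\ln G|^2\Big]+\frac{2\alpha}r(\bF-G)\,\partial_r\ln G.
\]
The function $\bF$ does not depend on $\sigma$, and averaging commutes with $\nabla_z$ and $\partial_r$. Hence $i(\tau)=\overline{|\nabla G|^2/G}$ obeys
\[
i'=-\alpha\,\overline{(G+\bF)|\nabla y|^2}+\frac{2\alpha}r\,\overline{(\bF-G)\,\partial_ry}.
\]
Now $|\nabla y|^2\ge|\partial_ry|^2+r^{-2}|\nabla_\sigma\ln G|^2$. Completing the square in $\partial_ry$ gives
\begin{equation}
i'\le\frac\alpha{r^2}\left[\,\overline{(G-\bF)^2/(G+\bF)}-\overline{|\nabla_\sigma G|^2/G}\,\right]. \tag{19}
\end{equation}
The first average is at most
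\[
2\,\overline{\big(G^{1/2}-\bF^{1/2}\big)^2}=4\bF^{1/2}\big(\bF^{1/2}-\overline{G^{1/2}}\big)\le4\,{\rm Var}_\sigma\big(G^{1/2}\big).
\]
The Poincar\'e inequality on $S^2$, whose first nonzero eigenvalue is $2$, bounds this by half of the second average in (19). Therefore
\[
i'\le-\frac4\alpha\,\overline{|\nabla_\sigma\sqrt G|^2}.
\]
Integrate over $\tau$, $z$ and $r$. We have $I(F)=2I(p)$, while the symmetry of $G_\tau$ and the Cauchy--Schwarz inequality give $2I(g_\tau)\le I(G_\tau)$. Both claims follow, the second by Fatou's lemma. $\square$

\section{Connecting the SWE ground states to non-equilibrium thermodynamics}

Can the SWE supply its own moments as time goes on? To answer this, we evaluate the collision term on the ground state of Lemma 1. This gives a closed system of ordinary differential equations,
\begin{equation}
\frac{dm_\beta}{dt}=\int v^\beta\,Q(p_m,p_m)\,dv\quad(|\beta|\le N),\qquad m(0)=m(f_0). \tag{20}
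\end{equation}
We write $f_N(t)=p_{m(t)}$.

For $I_0>3$, let $\K$ be the class of normalized $f_0$ with $I(f_0)\le I_0$ and $\mu_k(f_0)\le B_k$ for all $k\ge1$. Every normalized density with finite FIM and $\int e^{c|v|^2}f_0\,dv<\infty$ for some $c>0$ belongs to $\K$ for suitable $A$ and $I_0$. Below, constants $C$ depend only on $A$ and $I_0$, and constants $C_T$ also on $T$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $f_0\in\K$ and let $N\ge2$ be even. Equation (20) has a solution, and every solution extends to all $t\ge0$. Each has the following properties.}

\emph{(a) The density $f_N(t)$ is normalized, strictly positive, and equal to the squared ground state of an SWE (5).}

\emph{(b) The information $I(f_N(t))$ is at most $I(f_0)$, is non-increasing, and tends to $3$. In particular $f_N(t)\to\M$ in $L^1$ as $t\to\infty$.}

\emph{(c) If $f$ is the solution of Boltzmann's equation with datum $f_0$, then}
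\begin{equation}
\sup_{t\ge0}\|f_N(t)-f(t)\|_4\le\frac C{\sqrt N}. \tag{21}
\end{equation}

The norm in (21) controls the distribution itself, and also its stress tensor and heat flux. The proof occupies the rest of this section.

\subsection{Existence and the $H$ theorem}

The datum $f_0$ satisfies (4) for its own moments. Thus $m(0)\in\Omega$ and $J(m(0))\le I(f_0)$. By Lemma 1 and (9), the right side of (20) is continuous on $\Omega$, so Peano's theorem gives a local $C^1$ solution.

Consider any solution. It conserves mass, momentum and energy, which together with Lemma 1 proves (a). The moments $\mu_k$ with $k<\ell$ evolve by (8), so Lemma 2 keeps them below $B_k$. With the constraint (4),
\[
\mu_k(f_N(t))\le B_k\qquad(1\le k\le\ell).
\]

Fix $t$ and form the step (16) from $p=f_N(t)$. We claim that $\mu_\ell(g_\tau)\le B_\ell$ for small $\tau$. If $\mu_\ell(p)<B_\ell$, this follows from (17) by dominated convergence. If $\mu_\ell(p)=B_\ell$, insert (13) in (17) and divide by $\tau$. As $\tau\downarrow0$, the factor $(1-e^{-\tau|v-w|})/\tau$ increases to $|v-w|$. Apply monotone convergence separately to the positive terms of $P_\ell$, whose limit is finite, and to the negative ones. The upper bound tends to the negative quantity (14), and the claim follows.

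Consequently $J(m(g_\tau))\le I(g_\tau)$. By (17) and dominated convergence,
\[
m(g_\tau)=m(t)+\tau\dot m(t)+o(\tau)=m(t+\tau)+o(\tau).
\]
Since $J$ is locally Lipschitz, $J(m(t+\tau))\le I(g_\tau)+o(\tau)$. The function $t\mapsto J(m(t))=I(f_N(t))$ is also locally Lipschitz, and Lemma 4 gives
\begin{equation}
\frac d{dt}I(f_N(t))\le-D(f_N(t))\le0\qquad\text{for almost every }t. \tag{22}
\end{equation}
Thus $m(t)$ stays among the moment vectors of normalized densities with $I\le I_0$ and $\mu_\ell\le B_\ell$. By the compactness property in Lemma 1, these form a compact subset of $\Omega$. The solution therefore extends to all times.

Since $I(f_N)\ge3$, Eq. (22) provides times $t_j\to\infty$ with $D(f_N(t_j))\to0$. Pass to a subsequence along which $f_N(t_j)\to g$ in the sense of the same compactness property. The pair amplitudes $\sqrt F$ then converge weakly in $H^1(\R^6)$, so $D(g)=0$ by lower semicontinuity.

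This means that $g(v)g(w)$ is constant on the collision spheres. Hence $Q(g,g)=0$, and $g=\M$ by Boltzmann's characterization of equilibria. We have $m(\M)\in\Omega$, because $\mu_k(\M)=(2k+1)!!\le B_k$. By continuity, $J(m(t_j))\to J(m(\M))=3$. Monotonicity and (2) complete the proof of (b).

\subsection{Functions with vanishing moments}

The rate comes from an inequality of Jackson type. A function with Gaussian tails and no moments up to degree $N$ must oscillate on the scale $N^{-1/2}$. A bound on its gradient then makes it small.

\medskip\noindent\textbf{Lemma 5.} \emph{Suppose that $m(\zeta)=0$ and, for some $K\ge1$ and $L>0$,}
\begin{equation}
\|\zeta\|_6+\|\nabla\zeta\|_5\le L,\qquad\|\zeta\|_{N+1}\le L\,(K\sqrt N)^{N+1}. \tag{23}
\end{equation}
\emph{Then $\|\zeta\|_5\le C(K)\,L\,N^{-1/2}$.}

\medskip\noindent\emph{Proof.} In this proof the constants depend only on $K$. Put $R=\sqrt N/(2eK)$. For $|\xi|\le R$, Taylor's formula bounds the Fourier transform:
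\[
|\hat\zeta(\xi)|\le\frac{|\xi|^{N+1}}{(N+1)!}\|\zeta\|_{N+1}\le L\Big(\frac{eK|\xi|}{\sqrt N}\Big)^{N+1}\le2^{-N}L .
\]
Choose a Schwartz function $\chi$ with unit integral and with $\hat\chi$ supported in the unit ball, and let $\chi_R(v)=R^3\chi(Rv)$. Since $R$ is bounded below,
\[
\|\zeta-\zeta*\chi_R\|_5\le\frac CR\|\nabla\zeta\|_5,\qquad\|\zeta*\chi_R\|_6\le CL.
\]
Fourier inversion gives $|\zeta*\chi_R|\le CR^32^{-N}L$ pointwise. Splitting the integral at $|v|=N$, we obtain
\[
\|\zeta*\chi_R\|_5\le CN^8R^32^{-N}L+CL/N\le CL/N.\qquad\square
\]

\subsection{The error over a finite time}

Both $\|f_N\|_4$ and $\|f\|_4$ are bounded by $C$, so it suffices to prove (21) for large $N$. Assume $N\ge10$ and put $\varepsilon=N^{-1/2}$. The moment bounds and (b) give
\[
\|f_N\|_{12}\le C,\qquad\|\nabla f_N\|_6\le\big(I_0\|f_N\|_{12}\big)^{1/2}\le C,
\]
\[
\|f_N\|_{N+2}\le2^{N/2}(1+B_\ell)\le(C\sqrt N)^{N+1}.
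\]
The same bounds hold for $f_0$. Since $f_N(0)$ and $f_0$ have equal moments, Lemma 5 yields $\|f_N(0)-f_0\|_5\le C\varepsilon$.

On a time window $s\le t\le s+T$, define the defect
\begin{equation}
\zeta(t)=f_N(t)-f_N(s)-\int_s^tQ(f_N,f_N)\,dt'. \tag{24}
\end{equation}
Equation (20) says precisely that $m(\zeta)=0$. By the bounds above, (9), and the identity $\nabla Q(f_N,f_N)=2Q(f_N,\nabla f_N)$, condition (23) holds with $K=C$ and $L=C(1+T)$. Therefore, uniformly in $s$,
\begin{equation}
\|\zeta(t)\|_5\le C_T\,\varepsilon. \tag{25}
\end{equation}

Put $u=f_N-f$, $h=f_N+f$ and $q=u-\zeta$. Although $f_N$ need not be differentiable in time, $q$ is $C^1$ with values in $L^1_5$, and
\[
\partial_tq=Q(h,u)=Q(h,q)+Q(h,\zeta),\qquad q(s)=u(s).
\]
Lemma 3, together with (9) and (25), gives
\[
\frac d{dt}\|q\|_4+\frac13\|q\|_5\le C\|q\|_4+C_T\varepsilon .
\]
By Gronwall's inequality and (25) again,
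\begin{equation}
\sup_{s\le t\le s+T}\|u(t)\|_4+\int_s^{s+T}\|u\|_5\,dt\le C_T\big(\|u(s)\|_4+\varepsilon\big). \tag{26}
\end{equation}
Taking $s=0$ proves (21) on every bounded interval.

\subsection{The error for all times}

At late times the relaxation of the gas damps the error. (The same strategy is used for Fourier schemes in \cite{FM}.) Write
\[
\partial_tq=\mathcal Lq+\mathcal L\zeta+Q(h-2\M,u).
\]
The initial value $u(s)$ and both source terms have zero mass, momentum and energy. Let $\theta$ be the supremum of $\|h-2\M\|_5$ over the window; it is at most $C$. Duhamel's formula, with (9), (11), (25) and (26), gives
\begin{equation}
\|u(s+T)\|_4\le\big(C_0e^{-\kappa T}+C_T\theta\big)\|u(s)\|_4+C_T\varepsilon. \tag{27}
\end{equation}
Now $h-2\M=2(f-\M)+u$, and all these functions are bounded in $L^1_6$. Interpolating with (10) and (26),
\[
\theta\le C_T\big(e^{-\kappa s/2}+\|u(s)\|_4+\varepsilon\big)^{1/2}.
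\]
First fix $T$ with $C_0e^{-\kappa T}\le1/4$. Then fix $s_0$ and $\delta>0$ so that the term $C_T\theta$ in (27) is at most $1/4$ whenever $s\ge s_0$, $\varepsilon\le\delta$ and $\|u(s)\|_4\le\delta$. Under these conditions,
\[
\|u(s+T)\|_4\le\tfrac12\|u(s)\|_4+C_1\varepsilon .
\]
The finite-time estimate gives $\|u(t)\|_4\le C_2\varepsilon$ for $t\le s_0$. Put $C_3=\max(1,2C_1,C_2)$, and take $N$ so large that $C_3\varepsilon\le\delta$. By induction, $\|u(s_0+jT)\|_4\le C_3\varepsilon$ for all $j\ge0$. Equation (26) covers the intermediate times, and Theorem 1 is proved. $\square$

\medskip
The theorem also covers the setting of \cite{FPPS02}, in which the moments are measured. Lemma 2, part (b) and lower semicontinuity show that $f(t)\in\K$ at every $t$. We may therefore apply (21) with $f(t)$ as initial datum. The ground state built from the exact moments at time $t$ lies within $CN^{-1/2}$ of $f(t)$.

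\section{Excited states and the limits of moment descriptions}

\subsection{Excited states are not Boltzmann solutions}

A real excited eigenfunction of an SWE with a smooth potential is continuous and orthogonal to the positive ground state. It must therefore vanish somewhere. For $f_0\in\K$ and $t>0$, however, $f(t)$ is bounded below by a positive Gaussian \cite{PW}. So $f(t)$ is \emph{never} the square of such an eigenfunction.

The identification proposed in \cite{FPPS02} thus cannot hold literally. What survives is that the ground state of the anharmonic potential (5) has components along the excited states of the equilibrium oscillator. Departure from equilibrium is carried by the potential.

\subsection{The rate is optimal}

\noindent\textbf{Theorem 2.} \emph{There are $c,t_0>0$, depending only on $A$ and $I_0$, with the following property. For every even $N\ge2$, two data in $\K$ have the same moments up to degree $N$, while their Boltzmann solutions satisfy}
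\[
\|f_+(t)-f_-(t)\|_0\ge cN^{-1/2}\qquad(0\le t\le t_0).
\]

Any rule that predicts $f(t)$ from those initial moments gives one answer for both data. Its error is at least $\frac c2N^{-1/2}$ for one of them.

\medskip\noindent\emph{Proof.} Let $n=N+2$, and let
\[
\eta_n(x)=(2^nn!\sqrt\pi)^{-1/2}H_n(x)e^{-x^2/2}
\]
be the normalized Hermite function. We use the classical bounds $|\eta_n|\le1$ and $\eta_n(0)^2\le Cn^{-1/2}$. For $0<\delta\le1/2$, set
\begin{equation}
f_\pm(0,v)=\M(v)\big[1\pm\delta n^{-1/4}\eta_n(v_1)\big]. \tag{28}
\end{equation}
The product $\eta_n(x)e^{-x^2/2}$ is a multiple of the $n$th derivative of $e^{-x^2}$. Both data therefore share the moments of $\M$ of degree less than $n$. For $k\ge2$ they also satisfy $\mu_k\le2(2k+1)!!\le B_k$.

By the oscillator equation, the quantity $\eta_n'^2+(2n+1-x^2)\eta_n^2$ has derivative $-2x\eta_n^2$. It is thus largest at $x=0$, where $\eta_n'=0$ because $n$ is even. Hence
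\begin{equation}
\eta_n'(x)^2\le C\sqrt n+x^2. \tag{29}
\end{equation}
From (2) and (29),
\[
I(f_\pm(0))-3\le2\delta^2n^{-1/2}\int\M\,\eta_n'(v_1)^2\,dv\le C\delta^2.
\]
We fix $\delta$, independently of $N$, so that both data lie in $\K$.

The Fourier transform of $H_n(x)e^{-x^2}$ has modulus $\sqrt\pi\,|\xi|^ne^{-\xi^2/4}$. Evaluate it at $\xi=\sqrt{2n}$ and use Stirling's formula. For $u=f_+-f_-$ this gives
\[
\|u(0)\|_0\ge c'\delta\,n^{-1/4}\big(n^ne^{-n}/n!\big)^{1/2}\ge2cN^{-1/2},
\]
with $c',c>0$ independent of $N$. On the other hand, Lemma 5 gives $\|u(0)\|_4\le CN^{-1/2}$. The proof of (26), now with $\zeta=0$, propagates this bound to $t\le1$. Then (9) gives $\|u(t)-u(0)\|_0\le CtN^{-1/2}$. It remains to choose $t_0\le\min(1,c/C)$. $\square$

\section{The SWE and transport in one dimension}

A closure intended for inhomogeneous gases must have real propagation speeds. Grad's closure loses this property away from equilibrium \cite{CFL}. For maximum entropy it follows from the existence of a convex entropy \cite{Levermore}, an argument that does not carry over to FIM. Nevertheless, it holds for the ground states in the one-dimensional setting of \cite{FPPS02}.

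Let $v\in\R$, let $N\ge2$ be even, and let $U=\sum_{k=1}^N\lambda_kv^k$ with $\lambda_N>0$. Let $\psi>0$ be the $L^2$-normalized ground state of $-4\,d^2/dv^2+U$, with eigenvalue $E$. For $\rho>0$ put $p=\rho\psi^2$ and $m_k=\int v^kp\,dv$. By the Rayleigh principle, $p$ minimizes $I$ at given $m_0,\dots,m_N$. The transport equations are
\begin{equation}
\partial_tm_k+\partial_xm_{k+1}=\text{collision terms},\qquad0\le k\le N. \tag{30}
\end{equation}

\noindent\textbf{Theorem 3.} \emph{Near every such state, $(m_0,\dots,m_N)$ are smooth coordinates in place of $(\rho,\lambda)$, so that (30) is closed. Its $N+1$ characteristic speeds are real and distinct.}

\medskip\noindent\emph{Proof.} The operators have the common domain $\{\phi\in H^2:v^N\phi\in L^2\}$, and the ground state is simple. By analytic perturbation theory \cite{Kato}, $\psi$ depends smoothly on $\lambda$ in the norm of this domain. In particular $m_0,\dots,m_{N+1}$ are smooth functions of $(\rho,\lambda)$.

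A variation of the parameters gives $\delta p=p\,\omega$, where $\omega=\delta\rho/\rho+2\,\delta\psi/\psi$. Differentiating the SWE, we find
\begin{equation}
(p\,\omega')'=\tfrac12(\delta U-\delta E)\,p. \tag{31}
\end{equation}
The function $p\,\omega'=2\rho(\psi\,\delta\psi'-\psi'\delta\psi)$ and its derivative are integrable, so it tends to zero at $\pm\infty$.

For $0\le k\le N$, let $\mathcal T_k$ be the $(k+1)$-dimensional space of variations with $\deg\delta U\le k$. We claim that, for a nonzero variation in $\mathcal T_k$, the function $\omega$ has at most $k$ zeros counted with multiplicity.

For $k=0$, $\omega$ is a nonzero constant. For $k\ge1$, suppose that it has $k+1$ zeros. By Rolle's theorem $p\,\omega'$ has $k$ zeros. Since it also vanishes at both infinities, its derivative has $k+1$ zeros. By (31), the polynomial $\delta U-\delta E$ vanishes identically, so $\delta\lambda=0$. Then $\omega=\delta\rho/\rho$ is a constant with a zero, and the variation is zero. This proves the claim.

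Let $W\ne0$ be a real polynomial of degree at most $N+1$ with exactly $k\le N$ sign changes. Choose a nonzero variation in $\mathcal T_k$ for which $\omega$ vanishes at those $k$ points. By the claim, these zeros are simple and there are no others. Thus $W\omega$ has constant sign, and $\int W\,\delta p\,dv\ne0$.

It follows that no nonzero polynomial of degree at most $N$ is orthogonal to all the variations $\delta p$. So the Jacobian of $(\rho,\lambda)\mapsto(m_0,\dots,m_N)$ is invertible, and we may write $\delta m_{N+1}=\sum_{j\le N}c_j\,\delta m_j$.

The flux matrix of (30) is then the companion matrix of $W=v^{N+1}-\sum_jc_jv^j$. This polynomial is orthogonal to every $\delta p$, so it must have $N+1$ sign changes. $\square$

\medskip
The last step is the classical zero-counting argument for Chebyshev systems \cite{KS}. The point here is that the variations of a ground state form such a system.

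\section{Conclusions and Discussion}

The link proposed in \cite{FPPS02} between Fisher information, the SWE and Boltzmann's equation can be made into a theorem, once excited states are replaced by ground states of a moving potential. For the homogeneous hard-sphere gas it needs neither closeness to equilibrium nor new measurements at later times. It uses the exact collision operator, and keeps positivity, the conservation laws and an $H$ theorem at every even order. Its error is $O(N^{-1/2})$ for all time, which is the best order that the initial moments allow in the class $\K$.

Fisher's measure plays two roles in the proof. Minimizing it selects a state without spoiling the decrease caused by collisions. The resulting bound then controls a derivative of that state, and this converts agreement of moments into agreement of distributions. An entropy bound gives no such control.

Some questions remain open. We have not proved that the solution of (20) is unique. Theorem 1 applies to every solution, so any two differ by $O(N^{-1/2})$. Faster convergence may hold for smoother data. For inhomogeneous gases we have established only hyperbolicity, in one velocity dimension and for potentials of degree $N$. Convergence in that setting, and hyperbolicity in several dimensions, are not addressed here.

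\end{document}
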